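\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bow}{\mathrm{Bow}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\hFl}{\widehat{\mathrm{Fl}}}
\newcommand{\hV}{\widehat{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\title{Bow varieties as unipotent reductions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

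\begin{abstract}
Ji proved that a type $A$ bow variety with a torus fixed point is a symplectic reduction of the cotangent bundle of a partial flag variety by a unipotent group, and that the reduction has a slice. We give a short proof by linear algebra. A matrix factorization places the bow variety, together with its symplectic form, inside the cotangent bundle. For a suitable unipotent group, the slice property then reduces to a one-line recursion. In an appendix we recover the group used by Ji.
\end{abstract}

\section{Introduction}

Bow varieties originate in the work of Cherkis on instantons \cite{Che}. Takayama \cite{Tak} and Nakajima--Takayama \cite{NT} described them by quivers, and Rim\'anyi--Shou \cite{RS} studied those with a torus fixed point in terms of $\{0,1\}$-matrices. Ji \cite{Ji} calls these varieties \emph{pointful}, and includes them in the larger class of \emph{good} bow varieties, whose definition is recalled in \S~\ref{sec:bow}. The purpose of this paper is to simplify the proof of the main theorem of \cite{Ji}.

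\begin{theorem}[Ji]\label{thm:intro}
(The precise form is Theorem~\ref{thm:main}.)
Let $\Bow$ be a good bow variety, for instance a pointful one. There are a partial flag variety $\hFl$ and a unipotent group $U$ acting on it such that $\Bow$ is a symplectic reduction of $T^*\hFl$ by $U$. This reduction admits a slice, which embeds $\Bow$ in $T^*\hFl$ as a closed symplectic subvariety.
\end{theorem}

The proof in \cite[\S\S~2--3]{Ji} solves a system of block matrix equations for one triangle, extends the solution along a chain of triangles by induction, and transfers the result from $T^*GL_N$ to the flag variety. Triangles joining two spaces of equal dimension are first removed by a separate isomorphism of bow varieties. We change two things.
\begin{itemize}
\item In \S~\ref{sec:bow} we write the endomorphism at the end of the chain as a product $CD$. The embedding in $T^*\hFl$ amounts to replacing $CD$ by $DC$. This treats all triangles alike and carries the symplectic form along.
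\item In \S~\ref{sec:symp} we keep Ji's slice but use another unipotent group: the upper unitriangular matrices fixing the first vector of each block. The group element that moves a matrix into the slice is then given, for all blocks at once, by the recursion \eqref{eq:rec}.
\end{itemize}
Apart from the definitions, we use only the Marsden--Weinstein theorem, stated at the start of \S~\ref{sec:symp}. Appendix~\ref{app} is not needed for Theorem~\ref{thm:intro}; it shows that Ji's group gives the same reduction.

Several ingredients come from earlier work. The normal form of a triangle is due to Hurtubise \cite{Hur} and Takayama \cite{Tak}. Its iteration along a chain, the slice, and the choice of $\hFl$ are Ji's. Exchanging $CD$ and $DC$ is the device of Kraft and Procesi \cite{KP}, and here it does the work of a sequence of Hanany--Witten transitions \cite[Proposition~7.1]{NT}. Our recursion is a truncated form of the classical reduction of a Hessenberg matrix to a companion matrix; for a single block it gives Kostant's cross-section \cite{Kos}. Related slices appear in \cite{GG,MV}. For one triangle, the description as a unipotent reduction goes back to \cite{Bie} and \cite[Remark~3.4]{NT}. Nakajima \cite[\S~2(iv)]{Nak} has recently treated chains with equal dimension jumps by comparing two Krylov bases that differ by a unipotent matrix.

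\section{Definition and Normal Form of Bow Varieties}\label{sec:bow}

We work over $\C$ and identify $\mathfrak{gl}_N$ with its dual by the trace form. Our symplectic forms arise as $d\theta$ for an invariant $1$-form $\theta$, and the moment map is obtained by evaluating $\theta$ on the generating vector fields.

Let $V',V$ be vector spaces with $c:=\dim V-\dim V'\geq 0$. A point of the \defn{triangle part} is a tuple
\[
A:V'\to V,\qquad B'\in\End V',\qquad B\in\End V,\qquad a\in V,\qquad b\in (V')^*
\]
that satisfies
\begin{equation}\label{eq:tri}
BA-AB'+ab=0
\end{equation}
and two stability conditions:
\begin{itemize}
\item[(S1)] no nonzero $B'$-invariant subspace lies in $\ker A\cap\ker b$;
\item[(S2)] no proper $B$-invariant subspace contains $\im A$ and $a$.
\end{itemize}
The following lemma is Takayama's \cite[\S~2.4]{Tak}. We include its proof.

\begin{lemma}\label{lem:krylov}
Given \eqref{eq:tri}, conditions \textup{(S1)} and \textup{(S2)} both hold if and only if
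\[
g:=(A,\ a,\ Ba,\ \dots,\ B^{c-1}a):V'\oplus\C^c\to V
\]
is invertible.
\end{lemma}

\begin{proof}
If $g$ is invertible, both conditions are clear. Conversely, assume them, and put $W_k=\im A+\langle a,\dots,B^{k-1}a\rangle$. By \eqref{eq:tri} we have $BW_k\subset W_{k+1}$. So (S2) shows that $W_k=W_{k+1}$ only when $W_k=V$.

Let $v\in\ker A$, so that $AB'v=a\,b(v)$. If $b(v)\neq0$, then $W_1=W_0$. Thus $A$ is onto, hence injective because $c\geq0$, which contradicts $v\neq0$. Therefore $b$ vanishes on $\ker A$ and $B'$ preserves $\ker A$. By (S1), $A$ is injective. Now $W_0$ has codimension $c$, and $\dim W_k$ grows by one at each step until $W_k=V$. Hence $W_c=V$.
\end{proof}

Identify $V'\oplus\C^c$ with $V$. For $c>0$, the coordinates $(g,g^{-1}Bg)$ embed the triangle part in $T^*GL(V)$. For $c=0$, the coordinates $(g,g^{-1}Bg,g^{-1}a,b)$ identify it with $T^*GL(V)\times T^*V'$. Its symplectic form is by definition the one induced from these cotangent bundles (\cite[\S~3]{Ji}, \cite[\S~2(iii)]{Nak}). It is the differential of
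\begin{equation}\label{eq:theta}
\theta_\triangle=-\tr(B\,dg\,g^{-1})+b\,d(g^{-1}a),
\end{equation}
where the second term is present only if $c=0$. We have chosen the overall sign so that the moment map of $GL(V')\times GL(V)$ is $(B',-B)$.

Now fix integers
\[
0\leq l_1\leq\dots\leq l_m=N,\qquad 0=u_0\leq u_1\leq\dots\leq u_n=N,
\]
and put $c_i=u_i-u_{i-1}$. Let $V=\C^N$ have the lexicographically ordered basis $e_{i,k}$, where $1\leq i\leq n$ and $0\leq k<c_i$. Let $V_i$ be the span of the first $u_i$ basis vectors. We extend maps defined on $V_i$ by zero on the other basis vectors. Let $\Fl=\Fl(l_1,\dots,l_m)$ be the variety of flags of quotients of $V$ of dimensions $l_j$. Write $\theta_\Fl$ for the Liouville form of $T^*\Fl$, and $\pi:T^*\Fl\to\End V$ for the moment map.

\begin{definition}\label{def:bow}
Let $\widetilde\Bow$ parametrize the following data:
\begin{itemize}
\item for $1\leq i\leq n$, a point $(A_i,B_{i-1},B_i,a_i,b_i)$ of the triangle part of $(V_{i-1},V_i)$, consecutive triangles sharing the endomorphism $B_i$;
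\item a point $x\in T^*\Fl$ with $\pi(x)=B_n$.
\end{itemize}
The quotient $\Bow$ of $\widetilde\Bow$ by $\mathcal G=\prod_{i=1}^nGL(V_i)$ is a \defn{good bow variety}. It is \defn{pointful} if some $\{0,1\}$-matrix has row sums $l_j-l_{j-1}$ (with $l_0=0$) and column sums $c_i$.
\end{definition}

The gluing conditions are the moment map equations of $\mathcal G$. So the sum of $\theta_\Fl$ and the $n$ forms \eqref{eq:theta} is invariant and vanishes along the orbits in $\widetilde\Bow$. Its differential descends to the symplectic form of $\Bow$.

\begin{remark}
This is the definition of \cite[\S~2]{Ji}, which uses the separated brane diagrams of \cite{RS}. There the GIT quotient is formed one factor at a time. The order makes no difference, because we will see that $\widetilde\Bow$ is a trivial principal $\mathcal G$-bundle.
\end{remark}

Put $\hV=\bigoplus_{i=1}^n\C^{c_i+1}$, a space of dimension $N+n$. Given $\gamma_i\in V_i$ and $b_i\in V_{i-1}^*$ for all $i$, form the matrices
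\[
C_i=\begin{pmatrix}e_{i,0}&\cdots&e_{i,c_i-1}&\gamma_i\end{pmatrix}:\C^{c_i+1}\to V,\qquad
D_i=\begin{pmatrix}-b_i\\ e_{i,0}^*\\ \vdots\\ e_{i,c_i-1}^*\end{pmatrix}:V\to\C^{c_i+1}.
\]
For $c_i=0$ these are $C_i=\gamma_i$ and $D_i=-b_i$. They assemble to maps $C:\hV\to V$ and $D:V\to\hV$. We call any $(C,D)$ of this shape a \defn{normal pair}.

\begin{proposition}\label{prop:normal}
The variety $\Bow$ is isomorphic to
\[
Z=\{(x,C,D):\ x\in T^*\Fl,\ (C,D)\text{ is a normal pair},\ \pi(x)=CD\},
\]
and its symplectic form becomes $d\bigl(\theta_\Fl-\tr(D\,dC)\bigr)$.
\end{proposition}

\begin{proof}
Let $g_i\in GL(V_i)$ be the matrix that Lemma~\ref{lem:krylov} attaches to the $i$-th triangle. An element $(t_i)\in\mathcal G$ replaces $g_i$ by $t_ig_i(t_{i-1}\oplus1)^{-1}$. Exactly one element makes every $g_i$ the identity, namely $t_i=(t_{i-1}\oplus1)g_i^{-1}$, and it depends regularly on the point. So $\widetilde\Bow$ is the product of $\mathcal G$ and the locus where all $g_i=1$, and $\Bow$ is this locus.

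On this locus $A_i$ is the inclusion. Putting $\gamma_i=B_i^{c_i}a_i$, we have $C_i=(a_i,B_ia_i,\dots,B_i^{c_i}a_i)$, and
\begin{equation}\label{eq:step}
B_i=B_{i-1}+C_iD_i.
\end{equation}
Indeed, on $V_{i-1}$ this is \eqref{eq:tri}. On the vectors $e_{i,k}$ it says that $B_i$ sends each column of $C_i$ but the last to the next one. On the remaining basis vectors both sides vanish.

Conversely, given a normal pair, let $A_i$ be the inclusion, let $a_i$ be the first column of $C_i$, and define $B_i\in\End V_i$ by \eqref{eq:step} and $B_0=0$. Then \eqref{eq:tri} holds and $g_i=1$, so the triangles are stable. The two constructions are mutually inverse. Since $B_n=\sum_iC_iD_i=CD$, the locus is $Z$.

As $dg_i=0$ on $Z$, formula \eqref{eq:theta} shows that the symplectic form is
\begin{equation}\label{eq:form}
d\Bigl(\theta_\Fl+\sum_{i:\,c_i=0}b_i\,da_i\Bigr).
\end{equation}
Finally, $\tr(D_i\,dC_i)$ equals $-b_i\,da_i$ if $c_i=0$, and equals the exact form $d(e^*_{i,c_i-1}\gamma_i)$ if $c_i>0$.
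\end{proof}

\section{Symplectic Reduction and the Slice}\label{sec:symp}

Let a group $U$ act on a smooth symplectic variety $(Y,\omega)$ with equivariant moment map $\Phi$, and let $\chi\in\mathfrak u^*$ be fixed by $U$. A closed subscheme $\Sigma\subset\Phi^{-1}(\chi)$ is a \defn{slice} if the action map $U\times\Sigma\to\Phi^{-1}(\chi)$ is an isomorphism. In that case $U$ acts freely on $\Phi^{-1}(\chi)$, so $\chi$ is a regular value and $\Sigma$ is smooth. The Marsden--Weinstein theorem \cite{MW} says that $Y\sslash_\chi U=\Phi^{-1}(\chi)/U$ has a unique symplectic form whose pullback to $\Phi^{-1}(\chi)$ is the restriction of $\omega$. Restricting further to $\Sigma$, we see that $\omega|_\Sigma$ is symplectic and that $\Sigma\to Y\sslash_\chi U$ is a symplectic isomorphism.

Let $\mu=(\mu_1,\dots,\mu_n)$ be positive integers with sum $M$. Cut $\{1,\dots,M\}$ into consecutive blocks of these sizes. An index is \defn{initial} if it is the first of its block, and \defn{final} if it is the last. Write $\epsilon_p$ for the standard basis of $\C^M$ and $E_{pq}$ for the matrix units.

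\begin{definition}\label{def:slice}
We attach the following objects to $\mu$.
\begin{itemize}
\item $f_\mu$ is the sum of the $E_{p+1,p}$ over all non-final $p$.
\item $U_\mu$ is the group of upper unitriangular matrices that fix $\epsilon_p$ for all initial $p$. We define $\chi_\mu\in\mathfrak u_\mu^*$ by $\chi_\mu(\xi)=\tr(f_\mu\xi)$.
\item $P_\mu$ is the space of matrices that agree with $f_\mu$ strictly to the left of the diagonal in every non-initial row.
\item $S_\mu$ is the space of matrices in $P_\mu$ that vanish on and above the diagonal in every non-final column.
\end{itemize}
\end{definition}

The Lie algebra $\mathfrak u_\mu$ is spanned by the $E_{pq}$ with $p<q$ and $q$ non-initial. So $P_\mu$ is the fibre of the restriction map $\mathfrak{gl}_M\to\mathfrak u_\mu^*$ over $\chi_\mu$. The functional $\chi_\mu$ is a sum of superdiagonal entries, which are unchanged by unitriangular conjugation. Hence $U_\mu$ fixes $\chi_\mu$ and preserves $P_\mu$.

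In block form, a matrix lies in $S_\mu$ exactly when
\begin{itemize}
\item each diagonal block is a companion matrix, with ones on the subdiagonal and an arbitrary last column;
\item each block above the diagonal vanishes outside its last column;
\item each block below the diagonal vanishes outside its first row.
\end{itemize}

\begin{example}
For $\mu=(2,3)$, the elements of $U_\mu$ and of $S_\mu$ have the shapes
\[
\left(\begin{array}{cc|ccc}
1&*&0&*&*\\0&1&0&*&*\\\hline 0&0&1&*&*\\0&0&0&1&*\\0&0&0&0&1
\end{array}\right),\qquad
\left(\begin{array}{cc|ccc}
0&*&0&0&*\\1&*&0&0&*\\\hline {*}&*&0&0&*\\0&0&1&0&*\\0&0&0&1&*
\end{array}\right).
\]
\end{example}

\begin{lemma}\label{lem:cross}
The map $U_\mu\times S_\mu\to P_\mu$, $(h,s)\mapsto hsh^{-1}$, is an isomorphism.
\end{lemma}

\begin{proof}
Fix $X\in P_\mu$. Let $h\in U_\mu$ have columns $v_1,\dots,v_M$, and put $s=h^{-1}Xh\in P_\mu$. Write $\tau_q$ for the projection that keeps the first $q$ coordinates of a vector and sets the others to zero.

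Let $p$ be non-final, and consider the identity $Xv_p=\sum_rs_{rp}v_r$. Since $s\in P_\mu$, we have $s_{p+1,p}=1$. Moreover, a term with $r>p+1$ can occur only for initial $r$, and then $v_r=\epsilon_r$. Therefore
\[
\tau_{p+1}(Xv_p)=v_{p+1}+\sum_{r\leq p}s_{rp}v_r.
\]
The $v_r$ are linearly independent, so $s\in S_\mu$ if and only if
\begin{equation}\label{eq:rec}
v_{p+1}=\tau_{p+1}(Xv_p)\qquad\text{for all non-final }p.
\end{equation}

Starting from $v_p=\epsilon_p$ for initial $p$, this recursion defines a unique matrix $h(X)$, polynomial in $X$. It lies in $U_\mu$. Indeed, row $p+1$ of $X$ begins with $p-1$ zeros followed by $1$. So if $v_p\in\epsilon_p+\langle\epsilon_1,\dots,\epsilon_{p-1}\rangle$, then coordinate $p+1$ of $Xv_p$ is $1$. Thus $X\mapsto\bigl(h(X),h(X)^{-1}Xh(X)\bigr)$ is the inverse map.
\end{proof}

\begin{corollary}\label{cor:slice}
Let $Y$ be a smooth Hamiltonian $GL_M$-variety with moment map $\varpi$. Then $\varpi^{-1}(S_\mu)$ is a slice for $U_\mu$ at the level $\chi_\mu$.
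\end{corollary}

\begin{proof}
The level set is $\varpi^{-1}(P_\mu)$. By equivariance, the action map has the inverse $y\mapsto(h,h^{-1}y)$, where $h=h(\varpi(y))$.
\end{proof}

We return to the bow variety. Let $\hFl=\Fl(l_1,\dots,l_m,N+n)$, a variety of flags of quotients of $\hV$, and let $\hat\pi:T^*\hFl\to\End\hV$ be the moment map.

\begin{theorem}\label{thm:main}
Let $\Bow$ be a good bow variety and let $\mu=(c_1+1,\dots,c_n+1)$. Then $\hat\pi^{-1}(S_\mu)$ is a slice for $U_\mu$ at the level $\chi_\mu$, and there are symplectic isomorphisms
\[
\Bow\ \cong\ \hat\pi^{-1}(S_\mu)\ \cong\ T^*\hFl\sslash_{\chi_\mu}U_\mu ,
\]
where the middle term carries the restriction of the form of $T^*\hFl$. If all $c_i>0$, the same holds with $\Fl$, $\pi$ and $c=(c_1,\dots,c_n)$ in place of $\hFl$, $\hat\pi$ and $\mu$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:slice}, only the first isomorphism remains to be constructed.

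The variety $\hFl$ is the quotient of $\Fl\times\{\text{surjections }C:\hV\to V\}$ by the free action of $GL(V)$. A covector on this quotient is a covector upstairs that vanishes along the orbit. Let $D:V\to\hV$ represent the covector $-\tr(D\,dC)$. The moment maps of $GL(V)$ and $GL(\hV)$ upstairs are then $\pi(x)-CD$ and $DC$. Hence
\[
T^*\hFl=\{(x,C,D):\ C\text{ is onto},\ \pi(x)=CD\}/GL(V),\qquad \hat\pi=DC,
\]
with Liouville form $\theta_\Fl-\tr(D\,dC)$. In view of Proposition~\ref{prop:normal}, it suffices to show that the natural map $Z\to T^*\hFl$ is an isomorphism onto $\hat\pi^{-1}(S_\mu)$.

Let $J:V\to\hV$ be the inclusion of the non-final coordinates, and let $L:\hV\to V$ be the projection to the non-initial coordinates, both in their natural order. For $X\in\End\hV$, the matrix $LX$ is $X$ without its initial rows, and $XJ$ is $X$ without its final columns. The block form of $S_\mu$ says precisely that
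\begin{equation}\label{eq:iff}
X\in S_\mu\iff (LX,\ XJ)\text{ is a normal pair}.
\end{equation}
Note also that every normal pair satisfies $CJ=LD=1$.

If $(C,D)$ is normal, then $C$ is onto, and $X=DC$ satisfies $(LX,XJ)=(C,D)$. So $X\in S_\mu$ by \eqref{eq:iff}.

Conversely, let $(x,C,D)$ represent a point with $X=DC\in S_\mu$. Then $(LD)(CJ)=LXJ=1$, so $CJ$ is invertible. Acting by $(CJ)^{-1}$ gives the unique representative with $CJ=1$. For this representative $LD=1$ too. Thus $(C,D)=(LX,XJ)$, which is normal by \eqref{eq:iff}. This defines the inverse morphism $\hat\pi^{-1}(S_\mu)\to Z$.

Finally, suppose that all $c_i>0$. Then
\[
CD=f_c+\sum_i\bigl(\gamma_i\,e_{i,c_i-1}^*-e_{i,0}\,b_i\bigr),
\]
so the entries of the $\gamma_i$ and $-b_i$ are exactly the free entries of $S_c$. Hence $(x,C,D)\mapsto x$ identifies $Z$ with $\pi^{-1}(S_c)$. By \eqref{eq:form}, the symplectic form is the restriction of $d\theta_\Fl$. Corollary~\ref{cor:slice} applies again.
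\end{proof}

\begin{example}
Take $\Fl=\Fl(1,2)=\mathbb P^1$ and $c=(2,0)$. The normal pairs are
\[
C=\left(\begin{array}{ccc|c}1&0&\alpha&\beta\\0&1&\alpha'&\beta'\end{array}\right),\qquad
D=\left(\begin{array}{cc}0&0\\1&0\\0&1\\\hline z&z'\end{array}\right),
\]
and their two products are
\[
CD=\begin{pmatrix}\beta z&\alpha+\beta z'\\1+\beta'z&\alpha'+\beta'z'\end{pmatrix},\qquad
DC=\left(\begin{array}{ccc|c}0&0&0&0\\1&0&\alpha&\beta\\0&1&\alpha'&\beta'\\\hline z&z'&z\alpha+z'\alpha'&z\beta+z'\beta'\end{array}\right).
\]
The second product lies in $S_{(3,1)}$. This $4$-dimensional bow variety is the reduction of the $10$-dimensional variety $T^*\Fl(1,2,4)$ by the $3$-dimensional group $U_{(3,1)}$.
\end{example}

\appendix
\section{Comparison with the group of \texorpdfstring{\cite{Ji}}{Ji}}\label{app}

Ji lists the blocks in the opposite order. Once they are reordered, the slice in \cite[\S~3]{Ji} is $S_\mu$, and the level is again $\tr(f_\mu\,\cdot\,)$. The group is different. It is the group $U'_\mu$ of block lower triangular matrices whose diagonal blocks are upper unitriangular and whose other blocks have zero last row. We drop the subscript $\mu$ and put $P'=f+(\mathfrak u')^\perp$.

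\begin{proposition}
Conjugation gives an isomorphism $U'\times S\to P'$. Consequently, Corollary~\ref{cor:slice} and Theorem~\ref{thm:main} also hold for $U'$, with the same slice.
\end{proposition}

\begin{proof}
Let $w$ be the permutation matrix that reverses each block, and put $\sigma(X)=wX^Tw$. This anti-involution preserves the trace, fixes $f$, and exchanges $U$ with $U'$. So it exchanges $P$ with $P'$, and Lemma~\ref{lem:cross} gives $U'\times\sigma(S)\cong P'$.

Let $H=U\cap U'$, the group of block diagonal upper unitriangular matrices. It acts on $R=P\cap P'$. The space $R$ consists of the matrices in $P$ whose blocks above the diagonal vanish outside their last column. In particular $S\subset R$.

For $X\in R$, the recursion \eqref{eq:rec} keeps each $v_p$ in its own block. Indeed, for non-final $p$, such a $v_p$ involves only non-final basis vectors. So $Xv_p$ has no component in earlier blocks, while $\tau_{p+1}$ removes the later ones. Thus $h(X)\in H$ and $H\times S\cong R$. Applying $\sigma$, we also get $H\times\sigma(S)\cong R$. Therefore
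\[
U'\times S\ \cong\ U'\times^HR\ \cong\ U'\times\sigma(S)\ \cong\ P',
\]
and the composite is the conjugation map. The last assertion follows as in the proof of Corollary~\ref{cor:slice}.
\end{proof}

\begin{thebibliography}{MW74}

\bibitem[Bie97]{Bie} R.~Bielawski, \emph{Hyperk\"ahler structures and group actions}, J. London Math. Soc. (2) \textbf{55} (1997), 400--414.

\bibitem[Che11]{Che} S.~A.~Cherkis, \emph{Instantons on gravitons}, Comm. Math. Phys. \textbf{306} (2011), 449--483.

\bibitem[GG02]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[Hur89]{Hur} J.~Hurtubise, \emph{The classification of monopoles for the classical groups}, Comm. Math. Phys. \textbf{120} (1989), 613--641.

\bibitem[Ji23]{Ji} Y.~Ji, \emph{Bow varieties as symplectic reductions of $T^*(GL_n/P)$}, with an appendix by M.~Franz, arXiv:2312.04696.

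\bibitem[Kos78]{Kos} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[KP79]{KP} H.~Kraft and C.~Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. \textbf{53} (1979), 227--247.

\bibitem[MV19]{MV} I.~Mirkovi\'c and M.~Vybornov, \emph{Comparison of quiver varieties, loop Grassmannians and nilpotent cones in type $A$}, with an appendix by V.~Krylov, arXiv:1905.01810.

\bibitem[MW74]{MW} J.~Marsden and A.~Weinstein, \emph{Reduction of symplectic manifolds with symmetry}, Rep. Math. Phys. \textbf{5} (1974), 121--130.

\bibitem[Nak26]{Nak} H.~Nakajima, \emph{Higher rank triangle parts in bow varieties}, arXiv:2612.40060.

\bibitem[NT17]{NT} H.~Nakajima and Y.~Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. \textbf{23} (2017), 2553--2633.

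\bibitem[RS20]{RS} R.~Rim\'anyi and Y.~Shou, \emph{Bow varieties---geometry, combinatorics, characteristic classes}, arXiv:2012.07814.

\bibitem[Tak16]{Tak} Y.~Takayama, \emph{Nahm's equations, quiver varieties and parabolic sheaves}, Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 1--41.

\end{thebibliography}
\end{document}
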